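\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\G{\mathcal G}
\def\F{\mathcal F}
\def\L{\mathcal L}
\def\eps{\varepsilon}
\def\hb{h_{\flat}}
\def\one{\mathbf 1}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cor}{Cor}
\numberwithin{equation}{section}

\begin{document}

\title[Contraction, recurrence and exponential mixing]{Contraction, strong positive recurrence and exponential mixing on arbitrary countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Countable Markov shifts, Strong positive recurrence, Exponential mixing, Entropy at infinity}
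\subjclass[2020]{37A25, 37B10, 37D35}

\begin{abstract}
For every transitive countable Markov shift we find exactly how much contraction along periodic orbits forces a potential to be strongly positive recurrent. This identifies the shifts on which the criterion of Todd and Zhao holds. We also prove that exponential decay of correlations implies strong positive recurrence, and that for weakly H\"older potentials the correlations of a single state suffice.
\end{abstract}

\maketitle

\section{Introduction}

It is natural to ask whether the rate of mixing of a non-uniformly expanding system can be read from its periodic orbits. For unimodal maps, Nowicki and Sands \cite{NowSan98} showed that uniform hyperbolicity on periodic orbits, the Collet--Eckmann condition and exponential decay of correlations are equivalent. For a potential $\phi$ on a countable Markov shift (CMS), the place of the Collet--Eckmann condition is taken by Strong Positive Recurrence (SPR) \cite{Sar01b}. Cyr and Sarig \cite{CyrSar09} proved that for weakly H\"older potentials SPR is equivalent to a spectral gap, and so implies exponential mixing. For consequences in smooth dynamics see \cite{BuzCroSar25}.

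Todd and Zhao \cite{TodZha24} added periodic orbits to this picture. Let $\chi_{per}(\phi)$ be the supremum of the averages of $\phi$ over periodic orbits and $P(\phi)$ the pressure. Their main theorem says that if the entropy at infinity $h_\infty$ is zero, then $\chi_{per}(\phi)<P(\phi)$ is equivalent to SPR. They give a sufficient condition for SPR on shifts of finite entropy, and an example with $h_\infty=\log 2$ on which the equivalence fails. In a related direction, R\"uhr and Sarig \cite[Theorem 8.2]{RuhSar22} characterised SPR by a gap between the pressure and the pressure at infinity, when the entropy is finite and $\phi$ is bounded above. Velozo \cite{Vel24} developed pressure at infinity on general transitive shifts.

Two questions remain. The first is on which shifts periodic orbits detect SPR. We define an invariant $\hb$ of the transition graph and prove that, on every transitive CMS,
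$$\sup\left\{P(\phi)-\chi_{per}(\phi):\phi\text{ is not SPR}\right\}=\hb .$$
So the Todd--Zhao equivalence holds precisely when $\hb\le0$. If each state lies on finitely many loops of each length (the $\F$-property), then $\hb=h_\infty$, and their hypothesis turns out to be necessary. Without the $\F$-property $h_\infty$ is the wrong invariant: it can be infinite while $\hb=0$. A precursor of our formula is Cyr's description \cite{Cyr11} of the shifts which carry a transient potential.

The second question is whether exponential mixing implies SPR. The equivalence is stated in the abstract of \cite{TodZha24}, but the text relies on \cite{CyrSar09}, which gives the opposite implication. For Markov chains the answer is yes, by the theorems of Kendall \cite{Ken59} and Vere-Jones \cite{Ver62}; see also \cite[Chapter 15]{MeyTwe09}. Those arguments use the independence of successive excursions, which is not available here. General methods for passing from mixing rates to return times \cite{AlvFreLuzVai11, AlvMatMel26} do not give exponential tails from decay against bounded observables. We prove the implication for all potentials of summable variations. For weakly H\"older potentials we extend Kendall's theorem: SPR follows as soon as $\mu([a]\cap\sigma^{-n}[a])$ converges exponentially fast to $\mu([a])^2$ for one state $a$. An example shows that this last statement is false under summable variations alone.

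Section~\ref{sec:defs} contains the definitions and Theorems~\ref{thm:contract}, \ref{thm:threshold} and \ref{thm:mixing}. These are proved in Sections~\ref{sec:contract}, \ref{sec:threshold} and \ref{sec:mixing} respectively. The examples are in Section~\ref{sec:examples}.

\section{Definitions and main theorems}\label{sec:defs}

\textit{Notation.} We write $A\asymp B$ if $A/B$ is bounded away from $0$ and $\infty$. A sequence is \emph{exponentially small} if it is $O(\vartheta^n)$ for some $\vartheta<1$. We set $\log0=\sup\emptyset=-\infty$. Finite sets of states are always non-empty.

\subsection{The shift and its graph}

Let $\G$ be a directed graph with vertex set $\N$, let $\Sigma$ be the space of its infinite paths $x=(x_0,x_1,\dots)$, and let $\sigma$ be the left shift. We always assume that $\Sigma$ is topologically transitive, that is, $\G$ is strongly connected. Put $[\le q]=\{x:x_0\le q\}$.

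A \emph{path} $\gamma=(\gamma_0,\dots,\gamma_n)$ has length $|\gamma|=n$ and determines a cylinder $[\gamma]$. It is a \emph{loop at $a$} if $n\ge1$ and $\gamma_0=\gamma_n=a$. For a finite set $F\subset\N$, it is an \emph{$F$-excursion} if $n\ge1$, $\gamma_0,\gamma_n\in F$ and $\gamma_i\notin F$ for $0<i<n$. We write $\Lambda_n(a)$ for the loops at $a$ of length $n$, and $E_n(F)$ for the $F$-excursions of length $n$. The $\{a\}$-excursions are the \emph{first return loops} at $a$. Every loop at $a$ splits uniquely into first return loops, which we call its \emph{pieces}. The shift has the \emph{$\F$-property} if every $\Lambda_n(a)$ is finite.

For $\phi:\Sigma\to\R$ let $\var_k\phi=\sup\{|\phi(x)-\phi(y)|:x_i=y_i\text{ for }i<k\}$ and $S_n\phi=\sum_{i<n}\phi\circ\sigma^i$. We say that $\phi$ has \emph{summable variations} if $B_\phi=\sum_{k\ge2}\var_k\phi<\infty$. It is \emph{weakly H\"older} if $\var_k\phi\le C\theta^k$ for all $k\ge2$, for some $C>0$ and $\theta\in(0,1)$. Neither condition requires $\phi$ to be bounded.

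\subsection{Recurrence, contraction and entropy at infinity}

Let $Z_n(\phi,a)$ be the sum of $e^{S_n\phi(x)}$ over the points $x\in[a]$ with $\sigma^nx=x$. Let $Z_n^*(\phi,a)$ be the part of this sum for which $x_1,\dots,x_{n-1}\neq a$. The \emph{pressure} $P(\phi)=\limsup_n\frac1n\log Z_n(\phi,a)$ does not depend on $a$. From now on \emph{potential} means a function of summable variations with $P(\phi)<\infty$.

A potential is \emph{positive recurrent} if $\sum_ne^{-nP(\phi)}Z_n(\phi,a)=\infty$ and $\sum_nne^{-nP(\phi)}Z_n^*(\phi,a)<\infty$. It is \emph{SPR} if, for some $a$,
$$\limsup_{n\to\infty}\frac1n\log Z_n^*(\phi,a)<P(\phi).$$
This is equivalent to the definition in \cite{Sar01b}, see \cite[Lemma 2.1]{RuhSar22}, and it implies positive recurrence. A positive recurrent potential has a canonical invariant probability, its \emph{Ruelle--Perron--Frobenius (RPF) measure}, recalled in Section~\ref{sec:mixing}.

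The following quantities are those of \cite{IomTodVel22, TodZha24}. Let $B(n,M,q)$ be the set of paths $\gamma$ of length $n$ with $\gamma_0,\gamma_n\le q$ and $\#\{i:\gamma_i\le q\}\le(n+1)/M$. Put
\begin{align*}
h_\infty(M,q)&=\limsup_{n\to\infty}\tfrac1n\log\#B(n,M,q),\\
\delta_{\phi,\infty}(M,q)&=\limsup_{n\to\infty}\ \sup\left\{\tfrac1nS_n\phi(x):x\in[\gamma],\ \gamma\in B(n,M,q)\right\}.
\end{align*}
Applying $\liminf_q\liminf_M$ to these gives the \emph{entropy at infinity} $h_\infty$ and the number $\delta_{\phi,\infty}$. Also let $\chi_{per}(\phi)=\sup\{\frac1nS_n\phi(x):\sigma^nx=x,\ n\ge1\}$.

We now define the new invariant. For a finite set $F$, let $\G/F$ be the multigraph obtained by identifying the vertices of $F$ to one vertex $*$ and keeping all edges. The first return loops at $*$ are exactly the $F$-excursions. For a finite multigraph $H$, its entropy $h(H)$ is the logarithm of the spectral radius of its adjacency matrix.

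\begin{definition}[Essential entropy at infinity]
For $L\in\N$, a finite subgraph $H$ of $\G/F$ is \emph{$(F,L)$-remote} if it contains no loop at $*$ of length at most $L$. It need not contain $*$. Set
$$\hb(F,L)=\sup\{h(H):H\text{ is $(F,L)$-remote}\},\qquad \hb=\inf_{F,L}\hb(F,L).$$
\end{definition}

Thus $\hb\in\{-\infty\}\cup[0,\infty]$. The difference from $h_\infty$ is that long excursions are counted together only if their edges cannot be recombined into short ones.

\subsection{Main theorems}

Our first result is \cite[Theorem 2.6]{TodZha24} with the $\F$-property removed. Condition (CRC) is written so as to be invariant under adding constants to $\phi$.

\begin{theorem}\label{thm:contract}
For any potential $\phi$ on a transitive CMS the following are equivalent, and they hold whenever $\phi$ is SPR.
\begin{enumerate}
\item[(UCS)] $\chi_{per}(\phi)<P(\phi)$.
\item[(CRC)] For every $q$ there are $C_q\in\R$ and $\lambda_q>0$ such that $S_n\phi(x)\le C_q+n(P(\phi)-\lambda_q)$ whenever $x_0,x_n\le q$.
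\item[(CI)] $\delta_{\phi,\infty}<P(\phi)$.
\end{enumerate}
Moreover $\delta_{\phi,\infty}\le\chi_{per}(\phi)\le P(\phi)$.
\end{theorem}

\begin{theorem}\label{thm:threshold}
Let $\Sigma$ be any transitive CMS.
\begin{enumerate}
\item[(a)] Every potential with $\hb<P(\phi)-\delta_{\phi,\infty}$ is SPR.
\item[(b)] For every real $c\le\hb$ there is a potential $\phi$, depending on two coordinates only, which is not SPR and has $P(\phi)=0$ and $\phi\le-c$.
\item[(c)] We have $\hb\le h_\infty$, with equality under the $\F$-property.
\end{enumerate}
Hence $\hb$ is the supremum of $P(\phi)-\chi_{per}(\phi)$, and also of $P(\phi)-\delta_{\phi,\infty}$, over the potentials which are not SPR. In particular, (UCS) and SPR are equivalent for all potentials on $\Sigma$ if and only if $\hb\le0$.
\end{theorem}

Parts (a) and (c) contain \cite[Theorems 2.7 and 4.1]{TodZha24}. Part (b) shows that (a) is optimal on each individual shift.

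Now let $\mu$ be the RPF measure of a positive recurrent potential, and put $\Cor_n(f,g)=\int f\cdot g\circ\sigma^n\,d\mu-\int f\,d\mu\int g\,d\mu$. For $A\subset\N$ let $\pi(A)=\mu(x_0\in A)$. We consider the following conditions.
\begin{enumerate}
\item[(EM)] $\Cor_n(f,g)$ is exponentially small for each bounded H\"older $f$ and each bounded measurable $g$.
\item[(EM$_0$)] $\Cor_n(f,f)$ is exponentially small for each bounded $f$ which depends only on $x_0$.
\item[(EM$_*$)] $\mu([a]\cap\sigma^{-n}[a])-\mu([a])^2$ is exponentially small for some state $a$.
\item[(QM)] There are $C\ge1$ and $\vartheta\in(0,1)$ such that, for all $A,B\subset\N$ and $n\ge1$,
$$\mu(x_0\in A,\ x_n\in B)\le C\pi(A)\pi(B)+C\vartheta^n.$$
\end{enumerate}
In (EM) and (EM$_0$) the constants and the rate may depend on the observables.

\begin{theorem}\label{thm:mixing}
Let $\phi$ be a positive recurrent potential on a transitive CMS.
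\begin{enumerate}
\item[(a)] (EM) $\Rightarrow$ (EM$_0$) $\Rightarrow$ (QM) $\Leftrightarrow$ SPR.
\item[(b)] If $\Sigma$ is topologically mixing and $\phi$ is weakly H\"older, then SPR, (EM), (EM$_0$), (EM$_*$) and (QM) are all equivalent.
\end{enumerate}
\end{theorem}

The implication SPR $\Rightarrow$ (EM) in (b) is that of Cyr and Sarig. In Section~\ref{ssec:holder} we show that, without H\"older regularity, (EM$_*$) does not imply SPR and SPR does not imply (EM$_0$). Together the three theorems give the following analogue of the Nowicki--Sands theorem.

\begin{corollary}
A topologically mixing CMS has $\hb\le0$ if and only if, for every weakly H\"older potential, (UCS) is equivalent to the existence of an RPF probability measure satisfying (EM).
\end{corollary}

\section{Proof of Theorem~\ref{thm:contract}}\label{sec:contract}

Subtracting a constant, we assume from now on that $P(\phi)=0$. Let $K=e^{B_\phi}$. The \emph{weight} of a path is $w(\gamma)=\sup_{[\gamma]}e^{S_{|\gamma|}\phi}$, and the weight $w(\Gamma)$ of a set of paths is the sum of their weights. Since $S_{|\gamma|}\phi$ oscillates by at most $B_\phi$ on $[\gamma]$, concatenations satisfy
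\begin{equation}\label{eq:mult}
K^{-j}\prod_{i=1}^jw(\gamma^i)\le w(\gamma^1\cdots\gamma^j)\le\prod_{i=1}^jw(\gamma^i).
\end{equation}
For the same reason, a loop $\gamma$ has $w(\gamma)\le Ke^{|\gamma|\chi_{per}(\phi)}$.

\begin{lemma}\label{lem:basic}
We have $\chi_{per}(\phi)\le0$, and $w(\Lambda_n(a))\le K$ for all $a$ and $n$. For each finite $F$ there is $C_F$ such that the paths of length $n$ with both endpoints in $F$ have total weight at most $C_F$, and each has weight at most $C_Fe^{n\chi_{per}(\phi)}$.
\end{lemma}

\begin{proof}
If $\sigma^nx=x$ then $Z_{jn}(\phi,x_0)\ge e^{jS_n\phi(x)}$. Concatenating loops gives $Z_{jn}(\phi,a)\ge(K^{-1}w(\Lambda_n(a)))^j$. Letting $j\to\infty$ proves the first sentence. For the second, fix a connecting path for each ordered pair of states in $F$, use it to close the given paths into loops, and apply \eqref{eq:mult}.
\end{proof}

The next lemma replaces the compactness argument of \cite{TodZha24}. A loop which often visits a given state must be light, because it can be modified at each visit. Fix a first return loop $u$ at a state $b$. For a loop $\gamma$ at $b$, let $k(\gamma)$ be the number of its pieces which differ from $u$, and let $\gamma^\circ$ be the result of deleting the pieces equal to $u$.

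\begin{lemma}\label{lem:insert}
There is $\kappa=\kappa(u)>0$ such that
$$\sum_{\gamma\in\Gamma}w(\gamma)e^{\kappa k(\gamma)}\le K^2(n+1)$$
for every $n$ and every $\Gamma\subset\Lambda_n(b)$ on which $\gamma\mapsto\gamma^\circ$ is injective.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ and let $I$ be a subset of the $k(\gamma)$ positions occupied by pieces other than $u$. Form $\gamma^I$ by inserting a copy of $u$ before each of these pieces. By \eqref{eq:mult}, $w(\gamma^I)\ge K^{-1}t^{\#I}w(\gamma)$, where $t=K^{-2}w(u)$. The loop $\gamma^I$ determines $\gamma^\circ$, hence $\gamma$. It then determines $I$, by counting the copies of $u$ before each remaining piece. Therefore
$$\sum_{\gamma\in\Gamma}w(\gamma)(1+t)^{k(\gamma)}\le K\sum_{j=0}^nw(\Lambda_{n+j|u|}(b))\le K^2(n+1).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:visits}
For each state $b$ there is $\kappa_b>0$ such that $\sigma^nx=x$ implies $S_n\phi(x)\le-\kappa_b\,\#\{0\le i<n:x_i=b\}$.
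\end{lemma}

\begin{proof}
The alphabet is infinite, so there are two distinct first return loops $u,u'$ at $b$. By Lemma~\ref{lem:basic} we may assume that $x$ visits $b$, and hence that $x_0=b$. Suppose that the loop $\gamma=(x_0,\dots,x_n)$ has $k$ pieces. One of $u,u'$, say $u$, differs from at least $k/2$ of them. Apply Lemma~\ref{lem:insert} to the single loop obtained by repeating $\gamma$ $j$ times. This gives $e^{jS_n\phi(x)+jk\kappa(u)/2}\le K^2(jn+1)$. Let $j\to\infty$ and take $\kappa_b=\frac12\min\{\kappa(u),\kappa(u')\}$.
\end{proof}

The following fact is essentially known, compare \cite{Sar01b, RuhSar22}. We include a proof in the generality we need.

\begin{lemma}\label{lem:SPR}
If $w(E_n(F))$ is exponentially small for one finite set $F$, then it is so for all finite sets, and this happens exactly when $\phi$ is SPR.
\end{lemma}

\begin{proof}
Call $F$ \emph{good} if $w(E_n(F))$ is exponentially small. Since $Z_n^*(\phi,a)\asymp w(E_n(\{a\}))$ and these numbers are finite, SPR means that some singleton is good. So it suffices to show, for $b\notin F$, that $F$ is good if and only if $F'=F\cup\{b\}$ is.

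Fix shortest paths from $F$ to $b$ and from $b$ to $F$. Attaching them where necessary turns $F'$-excursions into $F$-excursions. This map is at most four-to-one, and changes lengths and log-weights by bounded amounts. Thus $F'$ is good if $F$ is.

Conversely, suppose that $A=1+\sum_mw(E_m(F'))e^{\eta m}<\infty$ for some $\eta>0$. Let $Y_n$ be the set of loops in $\Lambda_n(b)$ which avoid $F$. Take a first return loop $u$ at $b$ which meets $F$, so that $\gamma^\circ=\gamma$ on $Y_n$. Let $\xi\in(0,1)$. By Lemma~\ref{lem:insert}, the loops in $Y_n$ with at least $\xi n$ pieces have total weight at most $K^2(n+1)e^{-\kappa\xi n}$. The others are concatenations of fewer than $\xi n$ $F'$-excursions, so their total weight is at most $(n+1)A^{\xi n}e^{-\eta n}$. Taking $\xi$ small shows that $w(Y_n)$ is exponentially small. Finally, an $F$-excursion either is an $F'$-excursion, or consists of two $F'$-excursions with at most one element of $\bigcup_nY_n$ between them. So $F$ is good.
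\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Lemma~\ref{lem:basic} gives $\delta_{\phi,\infty}\le\chi_{per}(\phi)\le0$. It also shows that (UCS) implies (CRC) and (CI).

Let $\sigma^nx=x$. Consider the path which goes from the state $1$ to $x_0$, runs $j$ times around the orbit of $x$, and returns to $1$, using fixed connecting paths. As $j\to\infty$, the average of $\phi$ along it tends to $\frac1nS_n\phi(x)$. So (CRC) gives $\chi_{per}(\phi)\le-\lambda_1$, and hence (UCS). The same paths show that
\begin{equation}\label{eq:rare}
\#\{0\le i<n:x_i\le q\}<n/M\quad\Longrightarrow\quad\tfrac1nS_n\phi(x)\le\delta_{\phi,\infty}(M,q).
\end{equation}
If the hypothesis of \eqref{eq:rare} fails, then some $b\le q$ is visited at least $n/(qM)$ times. In that case $\frac1nS_n\phi(x)\le-\min_{b\le q}\kappa_b/(qM)$ by Lemma~\ref{lem:visits}. So (UCS) holds as soon as $\delta_{\phi,\infty}(M,q)<0$ for one pair $(M,q)$. In particular (CI) implies (UCS).

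If $\phi$ is SPR, there are $C\ge1$ and $\eps>0$ such that $w(\gamma)\le Ce^{-\eps|\gamma|}$ for all first return loops at $1$. Then $\delta_{\phi,\infty}(M,1)\le-\eps+(\log C)/M$, which is negative for large $M$. So (UCS) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

We use two standard facts about a finite multigraph $H$. First, if $H$ has $k$ distinct loops of length $n$ at one vertex, then $h(H)\ge\frac1n\log k$. Second, if $H$ is strongly connected and has a loop, then at each vertex
\begin{equation}\label{eq:PF}
\sum_{\gamma\text{ first return loop in }H}e^{-h(H)|\gamma|}=1.
\end{equation}
This expresses the recurrence of the Parry Markov chain on $H$. Note also that a finite graph with a loop has a strongly connected component with the same entropy.

\subsection{Contraction above the threshold}

\begin{proposition}\label{prop:upper}
If $P(\phi)=0$ and $\hb+\chi_{per}(\phi)<0$, then $\phi$ is SPR.
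\end{proposition}

We split the excursions into two classes. Those which contain a long loop are light, because the loop can be cut out. The others are few, because a random remote subgraph contains each of them with probability that is not too small. The second step borrows the idea of colour-coding from \cite{AloYusZwi95}.

\begin{proof}
Choose $F$, $L$ and a real number $h>\hb(F,L)$ such that $\eta:=-h-\chi_{per}(\phi)>0$. Let $v\notin F$. Any finite family of loops at $v$ which avoid $F$ spans an $(F,L)$-remote graph. So there are at most $e^{lh}$ such loops of length $l$, and their total weight is at most $Ke^{-\eta l}$.

Choose $p\in(0,1)$ with $(1-p)^{-1}\le e^{\eta/4}$. Then choose $\xi\in(0,\frac1{L+1})$ with $L\xi\log(L/p)\le\eta/4$. Let $m=\lceil\xi n\rceil$, where $n$ is so large that $(L+1)m+1\le n$. Call $\gamma\in E_n(F)$ \emph{taut} if $\gamma_i=\gamma_j$ with $0<i<j<n$ implies $j-i<m$.

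An excursion which is not taut is obtained from an element of $E_{n-l}(F)$, for some $l\ge m$, by inserting a loop of length $l$ which avoids $F$. There are at most $n$ places for the insertion. By \eqref{eq:mult} and Lemma~\ref{lem:basic}, these excursions have total weight at most
$$nK^3C_F\sum_{l\ge m}e^{-\eta l},$$
which is exponentially small in $n$.

To count the taut excursions, colour the vertices outside $F$ independently. Give the colour $L$ with probability $1-p$, and each of the colours $0,\dots,L-1$ with probability $p/L$. Keep only the following edges:
\begin{itemize}
\item edges from $F$ to a vertex of colour $0$;
\item edges between vertices outside $F$ along which the colour increases by at most $1$;
\item edges from a vertex of colour $L$ to $F$.
\end{itemize}
A loop at $*$ made of kept edges is longer than $L$. So every finite graph of kept edges is $(F,L)$-remote, and in any colouring at most $e^{nh}$ elements of $E_n(F)$ have all their edges kept.

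Let $\gamma$ be taut. For a vertex $v\notin F$ of $\gamma$, let $t(v)$ be the first index $i$ with $\gamma_i=v$, and put
$$c(v)=\min\left\{L,\left\lfloor\frac{t(v)-1}{m}\right\rfloor\right\}.$$
Tautness gives $t(\gamma_i)\ge i-m+1$ for $0<i<n$. Hence $t(\gamma_{i+1})\le t(\gamma_i)+m$, and so $c(\gamma_{i+1})\le c(\gamma_i)+1$, for $1\le i\le n-2$. Also $c(\gamma_1)=0$, and $c(\gamma_{n-1})=L$ because $n-m-1\ge Lm$. So all edges of $\gamma$ are kept if its vertices receive the colours $c$. At most $Lm$ of these colours differ from $L$, so this has probability at least $(1-p)^n(p/L)^{Lm}$.

Taking expectations, the number of taut excursions is at most
$$e^{nh}(1-p)^{-n}(L/p)^{Lm}\le(L/p)^Le^{n(h+\eta/2)}.$$
Each has weight at most $C_Fe^{n\chi_{per}(\phi)}$, so their total weight is $O(e^{-\eta n/2})$. Now apply Lemma~\ref{lem:SPR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
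Choose $M$, $q$ and a real $d>\delta_{\phi,\infty}(M,q)$ with $\hb+d<0$. Take $R\ge0$ with $-R/M\le d$, and let $\phi'=\phi-R\one_{[\le q]}$. By \eqref{eq:rare} and $\chi_{per}(\phi)\le0$, we have $\chi_{per}(\phi')\le d$. Also $P(\phi')\le0$.

Let $F=\{1,\dots,q\}$. The $\phi'$-weight of $E_n(F)$ is exponentially small. If $P(\phi')=0$, this follows from Proposition~\ref{prop:upper} and Lemma~\ref{lem:SPR}. If $P(\phi')<0$, it follows from Lemma~\ref{lem:basic} applied to $\phi'-P(\phi')$. The $\phi$-weight of an $F$-excursion is $e^R$ times its $\phi'$-weight, so $\phi$ is SPR.
\end{proof}

\subsection{Potentials at the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
We give each edge a weight $W\in(0,e^{-c}]$ and put $\phi(x)=\log W(x_0,x_1)$. The weight $W(\gamma)$ of a path is the product of the weights of its edges. We construct finite sets $F_1\subset F_2\subset\cdots$ with $k\in F_k$, each spanning a strongly connected subgraph. At stage $k$ the weights of the edges inside $F_k$ have been fixed, and form a matrix $W_k$. We require that $W_k$ has spectral radius less than $1$, and that
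\begin{equation}\label{eq:grow}
\sum_{\gamma\text{ first return loop at $1$ inside }F_{k+1}}W(\gamma)e^{2|\gamma|/k}\ge k.
\end{equation}
To start, let $F_1$ be the vertex set of a loop at $1$, and use small weights.

Given $F=F_k$ and $W_k$, put $\eps=1/k$. Let $L$ be large, in a way specified below which depends only on $W_k$ and $k$. Since $\hb(F,L)\ge c$, there is a strongly connected $(F,L)$-remote graph $H$ with $h:=h(H)>c-\eps$. No edge of $H$ lies inside $F$. Give every edge of $H$ the weight $e^{-h-\eps}$, which is less than $e^{-c}$. Let $F_{k+1}$ be a finite set spanning a strongly connected subgraph and containing $F$, $k+1$ and the endpoints of the edges of $H$. Give the remaining edges inside $F_{k+1}$ a small weight $t>0$. By continuity, it suffices to check the condition on the spectral radius at $t=0$.

\textbf{Case 1: $*\notin H$.} At $t=0$ the non-zero blocks of the matrix are $W_k$ and the block of $H$, which has spectral radius $e^{-\eps}$. For a vertex $v$ of $H$, the sum of $e^{-h|\gamma|}$ over all loops at $v$ in $H$ diverges, by \eqref{eq:PF}. Extend these loops by shortest paths inside $F_{k+1}$ from $1$ to $v$ and from $v$ to $1$. This produces distinct first return loops at $1$, so for every $t>0$ the sum in \eqref{eq:grow} is infinite.

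\textbf{Case 2: $*\in H$.} Let $\mathcal E$ be the set of first return loops at $*$ in $H$. These are $F$-excursions of length greater than $L$, so \eqref{eq:PF} gives
$$\sum_{\gamma\in\mathcal E}W(\gamma)\le e^{-\eps L},\qquad\sum_{\gamma\in\mathcal E}W(\gamma)e^{2\eps|\gamma|}\ge e^{\eps L}.$$
For $b,b'\in F$, let $X(b,b')$ be the total weight of the elements of $\mathcal E$ from $b$ to $b'$. If $L$ is large, the first inequality shows that $W_k+X$ has spectral radius less than $1$. At $t=0$, the total weight of all loops at $1$ is then $\sum_{j\ge1}(W_k+X)^j(1,1)<\infty$. The only non-zero block of the matrix is irreducible, so its spectral radius is less than $1$.

Next, extend each element of $\mathcal E$ from $b$ to $b'$ by shortest paths inside $F$ from $1$ to $b$ and from $b'$ to $1$. This produces distinct first return loops at $1$, and reduces weights by at most a factor depending only on $W_k$. So the second inequality gives \eqref{eq:grow} if $L$ is large.

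This completes the construction. A diagonal entry of a non-negative matrix is at most its spectral radius, so $Z_n(\phi,1)=\sup_kW_k^n(1,1)\le1$. Thus $P(\phi)\le0$. By \eqref{eq:grow}, $\sum_nZ_n^*(\phi,1)e^{\eps n}=\infty$ for every $\eps>0$. Hence $P(\phi)=0$, and $\phi$ is not SPR by Lemma~\ref{lem:SPR}.
\end{proof}

\subsection{Comparison with the entropy at infinity}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(c)]
Put $e(F)=\limsup_n\frac1n\log\#E_n(F)$ and $e_q=e(\{1,\dots,q\})$. We first show that
\begin{equation}\label{eq:hbe}
\hb\le e(F)\quad\text{for every finite }F.
\end{equation}
Let $s>e(F)$ be real, and choose $L$ with $\sum_{n>L}\#E_n(F)e^{-sn}<1$. Let $H$ be a strongly connected $(F,L)$-remote graph with a loop. If $*\in H$, then \eqref{eq:PF} forces $h(H)<s$. If $*\notin H$, the loops at a vertex of $H$ extend to $F$-excursions by fixed shortest paths, so $h(H)\le e(F)$. This proves \eqref{eq:hbe}. Since $E_n(\{1,\dots,q\})\subset B(n,M,q)$ for $n+1\ge2M$, we get $\hb\le e_q\le h_\infty(M,q)$, and hence $\hb\le h_\infty$.

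Now assume the $\F$-property, so that every $E_n(F)$ is finite. For real $s>e_q$, the number $A=1+\sum_n\#E_n(\{1,\dots,q\})e^{-sn}$ is finite. Splitting paths into excursions gives $\#B(n,M,q)\le(n+1)A^{(n+1)/M}e^{sn}$. Therefore $\liminf_Mh_\infty(M,q)\le e_q$. It remains to show, given $F$ and $L$, that $e_q\le\hb(F,L)$ for all large $q$.

Take $q$ so large that $\{1,\dots,q\}$ contains $F$ and all vertices of all $F$-excursions of length at most $L$. For $n\ge2$, choose $b,b'\le q$ such that the set $\Gamma$ of elements of $E_n(\{1,\dots,q\})$ from $b$ to $b'$ has at least a proportion $q^{-2}$ of the total. Let $\beta$ be a shortest path in $\G/F$ from the image of $b'$ to the image of $b$, possibly of length zero. Let $H$ be the subgraph of $\G/F$ spanned by $\Gamma$ and $\beta$.

Each edge of a path in $\Gamma$ has an endpoint greater than $q$. So a first return loop at $*$ in $H$ of length at most $L$ would use only edges of $\beta$, which is impossible because $\beta$ is a shortest path. Thus $H$ is $(F,L)$-remote, and $\hb(F,L)\ge(\log\#\Gamma)/(n+|\beta|)$. Since $|\beta|$ is bounded independently of $n$, we get $\hb(F,L)\ge e_q$.
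\end{proof}

The final assertions of Theorem~\ref{thm:threshold} follow from (a), (b) and Theorem~\ref{thm:contract}.

\section{Proof of Theorem~\ref{thm:mixing}}\label{sec:mixing}

Let $\L_\phi f(x)=\sum_{\sigma y=x}e^{\phi(y)}f(y)$. We use Sarig's Ruelle--Perron--Frobenius theorem in the following form; see \cite{Sar01a, Sar09}, and \cite{BuzSar03} for transitive shifts. If $\phi$ is positive recurrent and $P(\phi)=0$, there are a function $\rho>0$ and a conservative measure $\nu$, positive and finite on cylinders, such that
$$\L_\phi\rho=\rho,\qquad\L_\phi^*\nu=\nu,\qquad\int\rho\,d\nu=1,\qquad\var_k\log\rho\le\sum_{j>k}\var_j\phi\quad(k\ge1).$$
The RPF measure $\mu=\rho\nu$ is invariant and ergodic. It is unique, see \cite[Proposition 2.5]{IomJorTod15}.

Let $\gamma$ be a path of length $n$ ending at $b$. For $y\in[b]$, write $\gamma y=(\gamma_0,\dots,\gamma_{n-1},y_0,y_1,\dots)$ and $g_\gamma(y)=e^{S_n\phi(\gamma y)}\rho(\gamma y)/\rho(y)$. Then
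\begin{equation}\label{eq:jac}
\int_{[\gamma]}f\,d\mu=\int_{[b]}g_\gamma(y)f(\gamma y)\,d\mu(y),\qquad\var_k\log g_\gamma\le3\sum_{j>k}\var_j\phi\quad(k\ge1).
\end{equation}
In particular $\mu([\gamma])\asymp w(\gamma)$, uniformly over paths with endpoints in a given finite set. With $K_1=K^3$, we also get, for all measurable $f\ge0$,
\begin{equation}\label{eq:markov}
\int_{[\gamma]}f\circ\sigma^n\,d\mu\le K_1\frac{\mu([\gamma])}{\mu([b])}\int_{[b]}f\,d\mu .
\end{equation}
Let $T_F(x)=\inf\{j\ge0:x_j\in F\}$.

\begin{lemma}\label{lem:tail}
For any finite $F$, the potential $\phi$ is SPR if and only if $\mu(T_F>n)$ is exponentially small.
\end{lemma}

\begin{proof}
Put $m_n=\sum_{\gamma\in E_n(F)}\mu([\gamma])\asymp w(E_n(F))$. By invariance, $\mu(T_F=j)=m_{j+1}+\mu(T_F=j+1)$ for $j\ge1$. Hence $\mu(T_F=j)=\sum_{n>j}m_n$. By ergodicity $T_F$ is finite almost everywhere. Now use Lemma~\ref{lem:SPR}.
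\end{proof}

\subsection{Summable variations}

\begin{lemma}\label{lem:QM}
Each of SPR and (EM$_0$) implies (QM).
\end{lemma}

\begin{proof}
Let $V_j$ be the event that the last visit to the state $1$ during $[0,n]$ is at time $j$. Applying \eqref{eq:markov} at time $j$ and using invariance gives
$$\mu(x_0\in A,\ V_j,\ x_n\in B)\le\frac{K_1}{\mu([1])}\,\pi(A)\,\mu(V_j,\ x_n\in B).$$
Summing over $j$,
$$\mu(x_0\in A,\ x_n\in B)\le\frac{K_1}{\mu([1])}\pi(A)\pi(B)+\mu(T_{\{1\}}>n).$$
So SPR implies (QM) by Lemma~\ref{lem:tail}.

Assume (EM$_0$). Identify bounded functions of $x_0$ with elements of $\ell^\infty(\N)$, and put $Q_n(f)=\Cor_n(f,f)$. The closed sets
$$\{f:|Q_n(f)|\le ke^{-n/k}\text{ for all }n\},\qquad k\in\N,$$
cover $\ell^\infty(\N)$. By Baire's theorem one of them contains a ball, with centre $f_0$ say. The identity $2Q_n(f)=Q_n(f_0+f)+Q_n(f_0-f)-2Q_n(f_0)$ then gives $|Q_n(f)|\le C\vartheta^n\|f\|_\infty^2$ for all $f$, with $\vartheta<1$. By polarisation,
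$$\Cor_n(\one_A,\one_B)+\Cor_n(\one_B,\one_A)\le6C\vartheta^n.$$
Hence $\mu(x_0\in A,\ x_n\in B)\le2\pi(A)\pi(B)+6C\vartheta^n$.
\end{proof}

\begin{proposition}\label{prop:QM}
(QM) implies SPR.
\end{proposition}

We bound the truncated exponential moments of $T_F$, as functions of the initial state, in $L^2(\pi)$. The point is that (QM) turns a bound $D$ at one level of truncation into a bound of order $\sqrt D$ at the next.

\begin{proof}
Let $C$ and $\vartheta$ be as in (QM). Choose $\lambda>0$ with $e^{2\lambda}\vartheta^{1/2}<1$, and put
$$C'=8K_1(C+1)\sum_{m\ge1}e^{2\lambda(m+1)}\vartheta^{m/2}.$$
Choose $D\ge1$ with $4e^{2\lambda}+C'D\le D^2$. Then choose a finite $F$ with $D\,\pi(\N\setminus F)^{1/2}\le1/(2CK_1)$. For $a\in\N$ and $f:\N\to[0,\infty)$, define
$$V_N(a)=\frac1{\mu([a])}\int_{[a]}e^{\lambda\min\{T_F,N\}}\,d\mu,\qquad P_mf(a)=\frac1{\mu([a])}\int_{[a]}f(x_m)\,d\mu.$$
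We show by induction that $\|V_N\|_{L^2(\pi)}\le D$. This holds for $V_0=1$.

Assume it for $N$, and let $f=\one_{\N\setminus F}V_N$. Let $m\ge1$. If $T_F(x)>m$, then $x_m\notin F$ and $\min\{T_F(x),N+1\}\le m+\min\{T_F(\sigma^mx),N\}$. So \eqref{eq:markov} gives
\begin{equation}\label{eq:drift}
V_{N+1}\le e^{\lambda m}(1+K_1P_mf).
\end{equation}
Let $A_m=\{a:P_mf(a)>1/K_1\}$. For $R>0$ we have $f\le\min\{f,R\}+f^2/R$. By invariance of $\mu$ and (QM),
\begin{align*}
\frac{\pi(A_m)}{K_1}\le\int_{A_m}P_mf\,d\pi&\le\int_0^R\mu(x_0\in A_m,\ f(x_m)>t)\,dt+\frac{D^2}R\\
&\le C\pi(A_m)\int f\,d\pi+CR\vartheta^m+\frac{D^2}R.
\end{align*}
By the Cauchy--Schwarz inequality and the choice of $F$, we have $C\int f\,d\pi\le1/(2K_1)$. Taking $R=D\vartheta^{-m/2}$ yields
$$\pi(A_m)\le2K_1(C+1)D\vartheta^{m/2}.$$
In particular, for each $a$ there is a least $m\ge1$ with $a\notin A_m$. For this $m$, \eqref{eq:drift} gives $V_{N+1}(a)\le2e^{\lambda m}$. Therefore
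$$\|V_{N+1}\|_{L^2(\pi)}^2\le4e^{2\lambda}+\sum_{m\ge1}4e^{2\lambda(m+1)}\pi(A_m)\le4e^{2\lambda}+C'D\le D^2.$$
This completes the induction. Letting $N\to\infty$ gives $\int e^{\lambda T_F}d\mu\le D$, so $\phi$ is SPR by Lemma~\ref{lem:tail}.
\end{proof}

Since (EM) clearly implies (EM$_0$), this proves Theorem~\ref{thm:mixing}(a).

\subsection{Weakly H\"older potentials}

\begin{proposition}\label{prop:kendall}
If $\phi$ is weakly H\"older, then (EM$_*$) implies SPR.
\end{proposition}

We use the operator renewal equation, as in \cite{Sar02}. It expresses each moment of the return time in terms of the correlations and the lower moments. Cauchy's method of majorants then bounds the growth of the moments.

\begin{proof}
Let $a$ be as in (EM$_*$), and let $\theta$ be the H\"older parameter of $\phi$. Give $[a]$ the metric $d(y,y')=\theta^{\min\{i:y_i\ne y_i'\}}$. Let $\mathcal B$ be the space of bounded real Lipschitz functions on $[a]$, with norm $\|f\|=\|f\|_\infty+\Lip f$. Write $\langle f\rangle=\mu([a])^{-1}\int_{[a]}f\,d\mu$.

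For a loop $\gamma$ at $a$ put $R_\gamma f(y)=g_\gamma(y)f(\gamma y)$, so that $R_{\gamma\gamma'}=R_{\gamma'}R_\gamma$. By \eqref{eq:jac} there is $C_0>0$ with $\Lip\log g_\gamma\le C_0$ for all such $\gamma$. Hence $\|R_\gamma\|\le\|g_\gamma\|\le C\langle g_\gamma\rangle$ for a uniform $C$. Put
$$R_n=\sum_{\gamma\in E_n(\{a\})}R_\gamma,\qquad r_n=\langle R_n1\rangle,\qquad R=\sum_{n\ge1}R_n.$$
Then $\|R_n\|\le Cr_n$. The sequence $(r_n)$ is the distribution of the first return time to $[a]$, and $\sum nr_n<\infty$ by Kac's lemma. The operator $R$ is the transfer operator of the first return map, so $R1=1$ and $\langle Rf\rangle=\langle f\rangle$.

\textbf{Step 1: the spectral gap of $R$.} This is the usual Doeblin--Fortet argument. Index by $\gamma$ the loops at $a$ with $k$ pieces. Then $(g_\gamma(y))_\gamma$ and $(g_\gamma(y'))_\gamma$ are probability vectors at total variation distance at most $1-e^{-C_0d(y,y')}$. Writing $\osc f=\sup f-\inf f$, we deduce
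$$\osc R^kf\le(1-e^{-C_0})\osc f+\theta^k\Lip f,\qquad\Lip R^kf\le C_0\osc f+\theta^k\Lip f.$$
For large $k$ the matrix of coefficients has spectral radius less than $1$. Also $\|f\|_\infty\le\osc f$ when $\langle f\rangle=0$. So $Gf=\sum_{j\ge0}R^j(f-\langle f\rangle)$ defines a bounded operator on $\mathcal B$. It satisfies $G1=0$ and $G(I-R)f=f-\langle f\rangle$.

\textbf{Step 2: the renewal equation.} For $s>0$ put
$$D(s)=\sum_{n\ge1}(1-e^{-sn})R_n,\qquad U(s)=\sum_{n\ge0}e^{-sn}\frac{\mu([a]\cap\sigma^{-n}[a])}{\mu([a])}.$$
Let $v=1+\sum_\gamma e^{-s|\gamma|}g_\gamma$, where the sum is over all loops at $a$. It converges in $\mathcal B$, and $\langle v\rangle=U(s)$. Splitting off the last piece of each loop gives $(I-R)v+D(s)v=1$. Applying $\langle\cdot\rangle$ and $G$ to this equation,
$$\langle D(s)v\rangle=1,\qquad(I+GD(s))v=U(s)\cdot1.$$
Since $\|D(s)\|=O(s)$, for small $s$ we can solve for $v$ by a Neumann series. We obtain
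\begin{equation}\label{eq:renewal}
\sum_{n\ge1}r_n(1-e^{-sn})=\frac1{U(s)}+\sum_{j\ge2}(-1)^j\left\langle D(s)(GD(s))^{j-1}1\right\rangle.
\end{equation}
By (EM$_*$), $U(s)-\mu([a])/(1-e^{-s})$ extends holomorphically to a neighbourhood of $0$. Hence $1/U(s)=\sum_{k\ge1}b_ks^k$, with positive radius of convergence.

\textbf{Step 3: the moments.} Let $a_k=\sum_nn^kr_n/k!$ and $C_1=C\max\{1,\|G\|\}$. We claim that each $a_k$ is finite and that
\begin{equation}\label{eq:majorant}
a_k\le|b_k|+\sum_{j\ge2}C_1^j\sum_{\substack{i_1+\dots+i_j=k\\ i_1,\dots,i_j\ge1}}a_{i_1}\cdots a_{i_j}.
\end{equation}
For $k=1$, \eqref{eq:renewal} gives $a_1=b_1$. Let $k\ge2$ and suppose that $a_1,\dots,a_{k-1}$ are finite. By dominated convergence, as $s\downarrow0$,
$$D(s)=\sum_{i=1}^{k-1}(-1)^{i-1}s^iA_i+o(s^{k-1}),\qquad A_i=\sum_n\frac{n^i}{i!}R_n,\qquad\|A_i\|\le Ca_i.$$
Each term of the sum over $j$ in \eqref{eq:renewal} has at least two factors $D(s)$, and the terms with $j>k$ contribute $O(s^{k+1})$. So the right side of \eqref{eq:renewal} is a polynomial of degree at most $k$ plus $o(s^k)$. Its coefficient of $s^k$ is bounded in modulus by the right side of \eqref{eq:majorant}. Its coefficient of $s^i$ for $i<k$ must be $(-1)^{i-1}a_i$, by expanding the left side.

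Put $q_k(t)=(-1)^k\big(e^{-t}-\sum_{i<k}(-t)^i/i!\big)$. This function is non-negative for $t\ge0$, and is asymptotic to $t^k/k!$ at $0$. We have just shown that $s^{-k}\sum_nr_nq_k(sn)$ converges as $s\downarrow0$ to a limit bounded by the right side of \eqref{eq:majorant}. Fatou's lemma proves the claim.

\textbf{Step 4: majorants.} Choose $\eps\in(0,1/C_1)$ with $\sum_{j\ge2}(C_1\eps)^j\le\eps/2$. Then choose $t>0$ with $\sum_k|b_k|t^k\le\eps/2$. By \eqref{eq:majorant}, the sums $\Phi_N=\sum_{k=1}^Na_kt^k$ satisfy
$$\Phi_N\le\frac\eps2+\sum_{j\ge2}(C_1\Phi_{N-1})^j,\qquad\Phi_0=0.$$
By induction $\Phi_N\le\eps$ for all $N$. Thus $\sum_nr_n(e^{tn}-1)\le\eps$. Since $r_n\asymp w(E_n(\{a\}))$, the potential is SPR.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}(b)]
Clearly (EM) implies (EM$_*$). In view of part (a) and Proposition~\ref{prop:kendall}, it remains to see that SPR implies (EM). For weakly H\"older potentials which are bounded above, on a topologically mixing CMS, this is \cite[Theorems 1.1 and 2.1]{CyrSar09}. In general, apply that result to $\phi+\log\rho-\log\rho\circ\sigma$. This potential is non-positive and weakly H\"older, and has the same periodic sums and RPF measure as $\phi$.
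\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Shifts with $h_\infty=\infty$ and $\hb$ finite}

Take a bouquet of disjoint loops at a root $r$, with infinitely many loops of length $2$ and one loop of every other length. The $\F$-property fails and $h_\infty=\infty$. But $\hb\le0$ by \eqref{eq:hbe} with $F=\{r\}$, so (UCS) and SPR are equivalent on this shift.

The next example shows that it is not enough simply to disregard short excursions. Fix $d\ge1$. Take a root $r$ and disjoint copies $H_1,H_2,\dots$ of the graph of the full shift on $d$ symbols. Pick a vertex $v_i$ in each $H_i$ and add the edges $r\to v_i\to r$. Every finite $F$ containing $r$ has infinitely many excursions of each length $n\ge2$, and $h_\infty=\infty$.

A subgraph with a loop through $r$ contains some loop $r\to v_i\to r$. So all loops of an $(\{r\},2)$-remote graph lie in the $H_i$, and $\hb\le\log d$. Every finite set misses some $H_i$, so $\hb=\log d$. Thus (UCS) is equivalent to SPR when $d=1$ and not when $d\ge2$, although $h_\infty$ is the same in both cases.

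\subsection{H\"older regularity is needed in Theorem~\ref{thm:mixing}(b)}\label{ssec:holder}

\begin{proposition}
There is a positive recurrent potential of summable variations on a topologically mixing CMS which is not SPR, although for some state $a$
$$\mu([a]\cap\sigma^{-n}[a])=\mu([a])^2\quad\text{for all }n\ge1.$$
\end{proposition}

We take the product of a slowly mixing Markov chain with a $g$-measure whose negative correlations cancel those of the chain.

\begin{proof}
Let $\eps>0$ be small. Let $(\xi_t)_{t\in\mathbb Z}$ be independent random variables in $\N_0$ with $\mathbb P(\xi_t\le i)=\exp(-\eps(i+1)^{-4})$. Put $X_t=\max_{j\ge0}(\xi_{t-j}-j)$, which is finite almost surely. Then $X_t=\max\{X_{t-1}-1,\xi_t\}$, so $X$ is a stationary Markov chain on $\N_0$. Its transition probability $p(i,j)$ is positive exactly when $j\ge i-1$, so it is irreducible and aperiodic. Let $(p_i)$ be its stationary distribution. We have
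$$p_0=\exp\Big(-\eps\sum_{j\ge1}j^{-4}\Big),\qquad\mathbb P(X_n=0\mid X_0=0)=\exp\Big(-\eps\sum_{j=1}^nj^{-4}\Big).$$
Therefore, for $n\ge1$,
\begin{equation}\label{eq:chain}
\mathbb P(X_0=X_n=0)=\frac{p_0^2}{1+c_n},\qquad c_n:=\exp\Big(-\eps\sum_{j>n}j^{-4}\Big)-1.
\end{equation}
Note that $|c_n|\le\eps n^{-3}/3$. Set $c_0=1$.

We next solve the Yule--Walker equations
\begin{equation}\label{eq:YW}
c_n=\sum_{k\ge1}J_kc_{|n-k|}\qquad(n\ge1)
\end{equation}
for $J$, in the space with norm $\|J\|=\sum_kk|J_k|$. The right side is $J$ plus the image of $J$ under an operator of norm at most $2\sum_{n\ge1}(1+n)|c_n|=O(\eps)$. The left side has norm $O(\eps)$. So for small $\eps$ there is a solution with $\|J\|\le1/2$.

On $\{-1,1\}^{\N_0}$ define
$$g(\omega)=\frac12\Big(1+\omega_0\sum_{k\ge1}J_k\omega_k\Big)\in\Big[\frac14,\frac34\Big].$$
Since $\var_n\log g\le4\sum_{k\ge n}|J_k|$, the function $\log g$ has summable variations. Let $m$ be a $g$-measure \cite{Kea72}, that is, an invariant probability under which $g$ is the conditional law of $\omega_0$ given $\omega_1,\omega_2,\dots$. The conditional mean of $\omega_0$ is $\sum_kJ_k\omega_k$, and $\sum_k|J_k|<1$. So $\int\omega_0\,dm=0$. The numbers $c_n'=\int\omega_0\omega_n\,dm$ also satisfy \eqref{eq:YW}, with $c_0'=1$. Subtracting gives $\sup_n|c_n-c_n'|\le\frac12\sup_n|c_n-c_n'|$, so $c_n'=c_n$. Hence
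\begin{equation}\label{eq:spins}
m(\omega_0=\omega_n=1)=\frac{1+c_n}4.
\end{equation}

Let $\Sigma$ be the product of the two shifts, with alphabet $\N_0\times\{-1,1\}$. Let
$$\phi(X,\omega)=\log p(X_0,X_1)+\log g(\omega),$$
let $\mu$ be the product of the law of $X$ with $m$, and let $a=(0,1)$. By \eqref{eq:chain} and \eqref{eq:spins}, $\mu([a]\cap\sigma^{-n}[a])=p_0^2/4=\mu([a])^2$ for all $n\ge1$.

The function $\rho=p_{X_0}$ and the measure $\nu=\rho^{-1}\mu$ satisfy $\L_\phi\rho=\rho$ and $\L_\phi^*\nu=\nu$. So \eqref{eq:jac} holds, and $\mu([\gamma])\asymp w(\gamma)$ for loops at $a$. It follows that $Z_n(\phi,a)\asymp1$, and by Kac's lemma that $\sum_nnZ_n^*(\phi,a)<\infty$. Thus $P(\phi)=0$, the potential is positive recurrent, and $\mu$ is its RPF measure. Finally,
$$\mu(T_{\{a\}}>n)\ge\mathbb P(\xi_0>n)\asymp n^{-4},$$
so $\phi$ is not SPR by Lemma~\ref{lem:tail}.
\end{proof}

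For the failure of the other implication, replace $X$ by an independent sequence with $\mathbb P(X_t=j)=2^{-j}$ for $j\ge1$. The conditional probability of the state $(1,1)$, given all later coordinates, is then at least $1/8$. So the potential is SPR by Lemma~\ref{lem:tail}. However $\Cor_n(\omega_0,\omega_0)=c_n$ and $|c_n|\asymp n^{-3}$, so (EM$_0$) fails.

\begin{thebibliography}{AFLV}

\bibitem[AYZ]{AloYusZwi95} N. Alon, R. Yuster and U. Zwick, \emph{Color-coding}, J. ACM \textbf{42} (1995), 844--856.

\bibitem[AFLV]{AlvFreLuzVai11} J. F. Alves, J. M. Freitas, S. Luzzatto and S. Vaienti, \emph{From rates of mixing to recurrence times via large deviations}, Adv. Math. \textbf{228} (2011), 1203--1236.

\bibitem[AMM]{AlvMatMel26} J. F. Alves, J. S. Matias and I. Melbourne, \emph{Martingale methods for maximal large deviations and Young towers}, arXiv:2605.05968.

\bibitem[BCS]{BuzCroSar25} J. Buzzi, S. Crovisier and O. Sarig, \emph{Strong positive recurrence and exponential mixing for diffeomorphisms}, arXiv:2501.07455.

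\bibitem[BS]{BuzSar03} J. Buzzi and O. Sarig, \emph{Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1383--1400.

\bibitem[C]{Cyr11} V. Cyr, \emph{Countable Markov shifts with transient potentials}, Proc. Lond. Math. Soc. \textbf{103} (2011), 923--949.

\bibitem[CS]{CyrSar09} V. Cyr and O. Sarig, \emph{Spectral gap and transience for Ruelle operators on countable Markov shifts}, Comm. Math. Phys. \textbf{292} (2009), 637--666.

\bibitem[IJT]{IomJorTod15} G. Iommi, T. Jordan and M. Todd, \emph{Recurrence and transience for suspension flows}, Israel J. Math. \textbf{209} (2015), 547--592.

\bibitem[ITV]{IomTodVel22} G. Iommi, M. Todd and A. Velozo, \emph{Escape of entropy for countable Markov shifts}, Adv. Math. \textbf{405} (2022), 108507.

\bibitem[Kea]{Kea72} M. Keane, \emph{Strongly mixing $g$-measures}, Invent. Math. \textbf{16} (1972), 309--324.

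\bibitem[Ken]{Ken59} D. G. Kendall, \emph{Unitary dilations of Markov transition operators, and the corresponding integral representations for transition-probability matrices}, in Probability and Statistics: The Harald Cram\'er Volume, Almqvist \& Wiksell, 1959, 139--161.

\bibitem[MT]{MeyTwe09} S. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem[NS]{NowSan98} T. Nowicki and D. Sands, \emph{Non-uniform hyperbolicity and universal bounds for S-unimodal maps}, Invent. Math. \textbf{132} (1998), 633--680.

\bibitem[RS]{RuhSar22} R. R\"uhr and O. Sarig, \emph{Effective intrinsic ergodicity for countable state Markov shifts}, Israel J. Math. \textbf{251} (2022), 679--735.

\bibitem[S1]{Sar01a} O. Sarig, \emph{Thermodynamic formalism for null recurrent potentials}, Israel J. Math. \textbf{121} (2001), 285--311.

\bibitem[S2]{Sar01b} O. Sarig, \emph{Phase transitions for countable Markov shifts}, Comm. Math. Phys. \textbf{217} (2001), 555--577.

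\bibitem[S3]{Sar02} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math. \textbf{150} (2002), 629--653.

\bibitem[S4]{Sar09} O. Sarig, \emph{Lecture notes on thermodynamic formalism for topological Markov shifts}, Penn State, 2009.

\bibitem[TZ]{TodZha24} M. Todd and B. Zhao, \emph{Countable Markov shifts with exponential mixing}, arXiv:2403.02092.

\bibitem[Vel]{Vel24} A. Velozo, \emph{Pressure at infinity on countable Markov shifts}, arXiv:2410.16552.

\bibitem[VJ]{Ver62} D. Vere-Jones, \emph{Geometric ergodicity in denumerable Markov chains}, Quart. J. Math. Oxford Ser. (2) \textbf{13} (1962), 7--28.

\end{thebibliography}

\end{document}
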